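\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,scale={0.74,0.76}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\title[A criterion for creeping through a curve]
{A necessary and sufficient condition for L\'evy processes to creep through a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when a real L\'evy process $X$ creeps through a continuous function $f$ of locally
bounded variation, that is, when its first passage above $f$ has no overshoot with positive
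probability. If $X$ has unbounded variation and absolutely continuous marginals, this happens if
and only if either $X$ creeps through fixed levels, or the negative variation of $f$ charges a
compact Lebesgue null set whose gap lengths $\ell_i$ satisfy
$\sum_i\e(|X_{\ell_i}|\wedge1)<\infty$. We also give a formula for the law of the creeping time.
It follows that a conjecture of Chaumont and Pellas fails for every process to which it applies,
but holds when the marginals and the curve are absolutely continuous. As an application, we find
all the levels through which an Ornstein-Uhlenbeck process creeps, whatever the driving L\'evy
process.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real L\'evy process with $X_0=0$, let $f$ be a continuous function which starts
above 0, and set $T_f=\inf\{t>0:X_t>f(t)\}$. One says that $X$ creeps through $f$ when
\begin{equation}\label{creep}
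\p(T_f<\infty,\,X_{T_f}=f(T_f))>0\,.
\end{equation}
For constant functions this property is well understood. By the work of Kesten \cite{ke} and
Millar \cite{mi}, it does not depend on the level, and it holds exactly when the upward ladder
height process $H$ has a drift $d_H>0$. The process is then said to creep upward. If $X$ has
bounded variation, this amounts to the positivity of its drift $d_X$, and a Gaussian part always
forces $d_H>0$. The remaining case was settled by Vigon \cite{vi}. Write $\pi$ for the L\'evy
measure, $\bar\pi^+(x)=\pi(x,\infty)$ and $\bar\pi^-(x)=\pi(-\infty,-x)$. If $X$ has unbounded
variation and no Gaussian part, then $d_H>0$ if and only if
\begin{equation}\label{vigon}
\int_0^1\frac{x\,\bar\pi^+(x)}{\int_0^x\int_y^1\bar\pi^-(u)\,du\,dy}\,dx<\infty\,.
\end{equation}
The time at which a fixed level is crossed by creeping was studied by Griffin and Maller
\cite{gm}.\\

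Much less is known for curves. Chi \cite{chi} treated driftless subordinators and differentiable
non increasing functions. For continuous non increasing $f$, and under a density assumption,
Chaumont and Pellas \cite{cp} computed the probability that $X$ creeps through $f$ at a time when
it also equals its past supremum. They gave a sufficient condition for (\ref{creep}) when $X$ has
bounded variation, and an upper bound when $f$ is non decreasing. The probability in
(\ref{creep}) itself was left open. They conjectured that it vanishes for all continuous non
increasing $f$ when $X$ has unbounded variation and $d_H=0$.\\

We give a necessary and sufficient condition for (\ref{creep}), valid for all continuous
functions of locally bounded variation, monotone or not. By Theorem \ref{T1}, a process of
unbounded variation with absolutely continuous marginals has exactly two ways of creeping. The
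first one is governed by $d_H$ and does not depend on the curve. The second one is available to
every such process. It occurs when $f$ decreases on a null set whose gaps are so short that the
increments of $X$ over them are summable. For the Cauchy process, these are the Beurling-Carleson
sets of complex analysis. This second mechanism disproves the conjecture. For instance, a
symmetric stable process of index $\alpha\in[1,2)$ creeps through the descending triadic Cantor
staircase if and only if $\alpha<\log3/\log2$. Theorem \ref{T2} expresses the law of the creeping
time as a sum of two terms, one for each mechanism.\\

The question which motivated \cite{cp} was that of creeping through fixed levels by L\'evy driven
Ornstein-Uhlenbeck processes. It was answered there for stable processes of index $\alpha<1$,
after earlier work of Jakubowski \cite{ja}, and an answer was conjectured for $\alpha>1$. Theorem
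\ref{TOU} solves this problem with no assumption on the driving process.\\

Our method consists in looking at all vertical translates of the curve at once. The levels which
$X-f$ crosses by creeping are recorded by the continuous part of its supremum, and this part can
be computed path by path with Lebesgue's differentiation theorem. Two arguments are borrowed from
real analysis. Lemma \ref{Lac} is a form of the Denjoy-Young-Saks argument \cite{sak}, and the
last step of Lemma \ref{Lnec} reverses the usual estimate of the Marcinkiewicz integral
\cite[Chapter I]{st}. For Brownian motion, related effects of steep Cantor functions are known.
See Antunovi\'c, Burdzy, Peres and Ruscher \cite{abpr} on isolated zeros, and Burdzy, Chen and
Sylvester \cite{bcs} on fixed times at which reflected Brownian motion lies on a moving boundary.
Restrictions of Brownian motion which have bounded variation are studied in \cite{bp}.\\

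The results are stated in Section \ref{main} and illustrated in Section \ref{examples}. Section
\ref{OU} presents the application to Ornstein-Uhlenbeck processes. The proofs occupy Sections
\ref{proof1}, \ref{proof2} and \ref{proof3}.

\section{Main results}\label{main}

\subsection{A criterion for creeping through a curve}
Throughout, $X$ is a non killed real L\'evy process with $X_0=0$, Gaussian coefficient $\sigma$
and L\'evy measure $\pi$. We set $\bar\pi=\bar\pi^++\bar\pi^-$ and denote Lebesgue measure by
$\lambda$. Some statements use the assumption
\begin{equation}\tag{AC}
\mbox{the law of $X_t$ is absolutely continuous for every $t>0$.}
\end{equation}
By a \emph{curve} we mean a continuous function $f:(0,\infty)\to\R$ which has bounded variation
on compact intervals and satisfies $\liminf_{t\to0}f(t)>0$. We write $df=df^+-df^-$ for the Jordan
decomposition, so that $df^-=-df$ when $f$ is non increasing. Our object is the measure
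\[\kappa_f(dt)=\p(T_f\in dt,\,X_{T_f}=f(T_f))\,,\qquad t\in(0,\infty)\,.\]

The gaps of a compact set are the bounded components of its complement. We call a compact set
$K\subset(0,\infty)$ a \emph{Carleson set} for $X$ if $\lambda(K)=0$ and the lengths $\ell_i$ of
its gaps satisfy
\[\sum_i m(\ell_i)<\infty\,,\qquad\mbox{where}\quad m(t)=\e(|X_t|\wedge1)\,.\]
These are the Beurling-Carleson sets with gauge $m$, see \cite{in}. By exhaustion, there is a
countable union $\Sigma$ of Carleson sets such that $df^-(K\setminus\Sigma)=0$ for every Carleson
set $K$. The measure
\[\nu_f=\ind_\Sigma\,df^-\]
does not depend on the choice of $\Sigma$, and it is singular with respect to $\lambda$.

\begin{theorem}\label{T1}
Assume that $X$ has unbounded variation. Let $f$ be a curve and let $B\subset(0,\infty)$ be a
Borel set.
\begin{itemize}
\item[$1.$] Under {\rm (AC)},
\[\kappa_f(B)>0\quad\mbox{if and only if}\quad d_H\lambda(B)+\nu_f(B)>0\,.\]
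In particular, $X$ creeps through $f$ if and only if either $d_H>0$ or $df^-(K)>0$ for some
Carleson set $K$.
\item[$2.$] Without {\rm (AC)}, the same equivalence holds with $\int_0^\infty\kappa_{f+x}(B)\,dx$
in place of $\kappa_f(B)$.
\end{itemize}
\end{theorem}

\noindent Here and below $0\cdot\infty=0$. Example c) of Section \ref{examples} shows that (AC)
cannot be removed from part 1.\\

The criterion can be read from the L\'evy measure. Assume $\sigma=0$, since otherwise $d_H>0$.
The first alternative is then (\ref{vigon}). For the second one, let $X'$ be the compensated sum
of the jumps of size at most 1, so that $m(t)=\e|X'_t|+O(t)$. By \cite{mr}, $\e|X'_t|$ lies within
universal constant factors of the solution $l=l(t)$ of
\[t\int_{|x|\le1}\min\left(x^2/l^2,\,|x|/l\right)\pi(dx)=1\,.\]
So $m$ may be replaced by $l$ in the definition of Carleson sets.

\begin{corollary}\label{C1}
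Assume that $X$ has unbounded variation.
\begin{itemize}
\item[$1.$] There is a continuous non increasing function $f:(0,\infty)\to(0,\infty)$ through
which $X$ creeps.
\item[$2.$] Assume {\rm (AC)} and let $f$ be a curve such that $df^-$ is absolutely continuous.
Then $X$ creeps through $f$ if and only if $d_H>0$.
\item[$3.$] Assume {\rm (AC)} and let $f$ be any curve. Then the singular part of the law of $T_f$
on $(0,\infty)$ has the same null sets as $\nu_f$.
\end{itemize}
\end{corollary}

\noindent Part 1.~disproves the conjecture of \cite[Subsection 2.2]{cp} for every process of
unbounded variation with $d_H=0$. Part 2.~shows that, under (AC), only the singular part of $df^-$
can make it fail.

\subsection{The law of the creeping time}\label{law}
Let $X$ have unbounded variation. We normalise the local times $L$ and $L^*$ at the supremum and
at the infimum by $\e\int_0^\infty e^{-t}dL_t=\e\int_0^\infty e^{-t}dL^*_t=1$. This fixes the value
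of $d_H$, and the It\^o measure $n^*$ of the excursions of $X$ above its past infimum. The measure
$n^*$ is Markovian, with the semigroup of $X$ killed on entering $(-\infty,0)$, see \cite{be}.

We need to let these excursions run on after their lifetime. For a c\`adl\`ag path $w$, set
$\zeta(w)=\inf\{s:w_s<0\}$. Let $\n$ be the measure carried by $\{\zeta>0\}$ with the following
property. For each $t>0$, on $\{\zeta>t\}$, the path $(w_s,\,s\le t)$ is distributed as under
$n^*(\,\cdot\,,t<\zeta)$, and $(w_{t+s}-w_t,\,s\ge0)$ is an independent copy of $X$. These
requirements are consistent by the Markov property of $n^*$. Given a curve $f$ and $0\le q<t$, we
set
\[\Lambda_{q,t}=\{w:\ w_s\ge f(t)-f(t-s)\ \mbox{ for all }0\le s<t-q\}\,.\]

\begin{theorem}\label{T2}
Assume that $X$ has unbounded variation and let $f$ be a curve.
\begin{itemize}
\item[$1.$] As measures in $(t,x)\in(0,\infty)^2$,
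\begin{equation}\label{F1}
\begin{split}
\kappa_{f+x}(dt)\,dx={}&d_H\,\n(\Lambda_{0,t},\,w_t-f(t)\in dx)\,dt\\
&+\p(X\in\Lambda_{0,t},\,X_t-f(t)\in dx)\,df^-(t)\,.
\end{split}
\end{equation}
\item[$2.$] Assume {\rm (AC)}. Fix $q>0$ and let $k_q$ be a density of the measure
$\p(X_q\in dy,\,X_s\le f(s)\mbox{ for }0<s\le q)$. Then on $(q,\infty)$,
\begin{equation}\label{F2}
\begin{split}
\kappa_f(dt)={}&d_H\,\n\big(k_q(f(t)-w_{t-q});\,\Lambda_{q,t}\big)\,dt\\
&+\e\big(k_q(f(t)-X_{t-q});\,X\in\Lambda_{q,t}\big)\,df^-(t)\,.
\end{split}
\end{equation}
\end{itemize}
In both formulas, $df^-$ may be replaced by $\nu_f$.
\end{theorem}

When $f$ is non increasing, $\Lambda_{0,t}$ contains $\{\zeta>t\}$. The contribution of this subset
to (\ref{F1}) is $d_H\,n^*(w_t-f(t)\in dx,\,t<\zeta)\,dt$, which is the expression found in
\cite[Theorem 2.2]{cp} for creeping at the supremum. The case of bounded variation is simpler.

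\begin{proposition}\label{PBV}
Assume that $X$ has bounded variation and let $f$ be a curve.
\begin{itemize}
\item[$1.$] Formula $(\ref{F1})$, and under {\rm (AC)} formula $(\ref{F2})$, hold with the first
term deleted and $df^-$ replaced by $(d_X\lambda-df)^+$.
\item[$2.$] If {\rm (AC)} holds and $\pi$ charges both half-lines, then $\kappa_f$ and
$(d_X\lambda-df)^+$ have the same null sets. Hence $X$ creeps through $f$ if and only if
$t\mapsto f(t)-d_Xt$ fails to be non decreasing.
\end{itemize}
\end{proposition}

\subsection{The creeping measure of a path}\label{cm}
Let $w$ be a c\`adl\`ag function on an open interval $I$. For $q<t$ in $I$, set
\[\overline w^q_t=\sup_{q<s\le t}w_s\,,\qquad E^q(w)=\{t>q:w_t=\overline w^q_t\}\,,\]
and let $\mu^q_w$ be the diffuse (that is, non atomic) part of the measure $d\overline w^q$ on
$I\cap(q,\infty)$. We also allow $q=0$ when $I=(0,\infty)$ and $w$ is bounded above near 0. The set
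$R(w)=\bigcup_qE^q(w)$ consists of the times at which $w$ is maximal over some left neighbourhood.
Rational $q$ suffice in this union. By Lemma \ref{Ldef} below, there is a unique measure $C_w$
carried by $R(w)$ such that
\begin{equation}\label{defC}
\mu^q_w=\ind_{E^q(w)}\,C_w\qquad\mbox{for all }q\,.
\end{equation}
We call it the \emph{creeping measure} of $w$. It is diffuse and $\sigma$-finite. Theorems
\ref{T1} and \ref{T2} will be derived from the first part of the next result.

\begin{theorem}\label{T3}
Assume that $X$ has unbounded variation, and take $I=(0,\infty)$.
\begin{itemize}
\item[$1.$] For every curve $f$, almost surely, $C_{X-f}=C_X+\nu_f$.
\item[$2.$] Almost surely, $C_{X-F}=C_X$ simultaneously for all locally absolutely continuous
functions $F$.
\end{itemize}
\end{theorem}

We shall see that $C_X=0$ a.s.~when $d_H=0$. In this case, by part 2.~and Lemma \ref{Ldef}, if $F$
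is any random locally absolutely continuous barrier, adapted or not, then $X$ does not creep
through $F+x$ for almost every $x$. This is a partial answer to the question on adapted barriers
raised in \cite[Section 4]{cp}. We treat neither a prescribed translate of a general random
barrier, nor functions of unbounded variation.

\section{Examples}\label{examples}

a) Let $X$ be strictly stable with index $\alpha\in(1,2)$, and assume that it has positive jumps.
Then (AC) holds, $d_H=0$ and $m(t)\sim t^{1/\alpha}\e|X_1|$ as $t\to0$. We claim that
$\nu_f=\ind_D\,df^-$, where
\[D=\Big\{t>0:\ \lim_{h\downarrow0}\frac{f(t-h)-f(t)}{h^{1/\alpha}}=+\infty\Big\}\,,\]
so that \emph{$X$ creeps through $f$ if and only if $df^-(D)>0$}.

Indeed, $\lambda(D)=0$ because $f$ is differentiable a.e. Moreover, $D$ is a countable union of
Borel sets on each of which $f(s)-f(t)\ge(t-s)^{1/\alpha}$ for $s<t$. Since $f$ has locally bounded
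variation, every compact subset of one of these sets is a Carleson set. Hence
$\ind_D\,df^-\le\nu_f$. Conversely, let $K$ be a Carleson set with gaps $(a_i,b_i)$. For $t\in K$
and $\min K\le s<t$,
\[(t-s)^{1/\alpha}\le\sum_{i:\,s<b_i\le t}(b_i-a_i)^{1/\alpha}\,.\]
The right side is the mass of $(s,t]$ for a finite atomic measure. By the differentiation theorem
recalled in Subsection \ref{prelim}, it is $o(f(s)-f(t))$ as $s\uparrow t$, with $f(s)>f(t)$, for
$df^-$-a.e.~$t$. So $df^-(K\setminus D)=0$, which proves the claim.

In particular, $X$ does not creep through a curve which is H\"older continuous of order $1/\alpha$.
Take $f(t)=2-c(t\wedge1)$, where $c$ is the triadic Cantor function. This function is H\"older
continuous of order $\log2/\log3$. On the other hand, the part of the Cantor set in $[2/3,1]$ is a
Carleson set when $\sum_n2^n3^{-n/\alpha}<\infty$. Therefore $X$ creeps through $f$ if and only if
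$\alpha<\log3/\log2$.\\

b) For the symmetric Cauchy process, $d_H=0$ and $m(t)$ is of order $t\log(1/t)$. So this process
creeps through $f$ if and only if $df^-$ charges a compact null set with
\[\sum_i\ell_i\log(1/\ell_i)<\infty\,,\]
as is the case for the Cantor staircase. Measures which charge none of these sets are also those
which appear in the Korenblum-Roberts theorem on cyclic inner functions, see \cite{in}.\\

c) We now show that part 1.~of Theorem \ref{T1} may fail without (AC). Let $x_n=2^{-4^n}$, $n\ge1$,
and let $X$ be symmetric with $\sigma=0$ and $\pi=\sum_nx_n^{-1}(\delta_{x_n}+\delta_{-x_n})$. It
has unbounded variation. Moreover $d_H=0$, since for a symmetric process the Wiener-Hopf
factorisation gives $2d_H^2=\sigma^2$. The jumps of size at least $x_n$ add up to an element of
$x_n\mathbb Z$. The other ones form a martingale with variance at most $4x_n^4$ at time 1. By
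Kolmogorov's inequality, with probability at least $1-6\sum_nx_n>1/2$, the path $(X_t,\,t\le1)$
stays in $(-1,1)$ and in the compact null set
\[N=\{y\in[-1,1]:\ \dist(y,x_n\mathbb Z)\le x_n^{3/2}\ \mbox{for all }n\}\,.\]
Set
\[g(y)=\frac18\int_y^1\frac{dz}{1+\bar\pi^+(\dist(z,N))}\,,\qquad y\in[-1,1]\,.\]
Let $f=g^{-1}$ on $[0,g(-1)]$ and $f=-1$ afterwards. Since $g'<0$ a.e., $f$ is absolutely
continuous, and $\nu_f=0$. On the above event, $T_f\le g(-1)<1$, and an overshoot requires a jump
$\Delta X_t>\dist(f(t),N)$ at some time $t\le g(-1)$. The mean number of such jumps is
$\int_{-1}^1\bar\pi^+(\dist(y,N))|g'(y)|\,dy\le1/4$. So $X$ creeps through $f$ with probability at
least $1/4$.

\section{Application: creeping of Ornstein-Uhlenbeck processes}\label{OU}

Let $\gamma>0$, $z\in\R$, and let $Z$ be the solution of
\[Z_t=z+X_t-\gamma\int_0^tZ_s\,ds\,,\qquad t\ge0\,.\]
For $x>z$, set $T_x^+=\inf\{t:Z_t>x\}$. We say that $Z$ creeps through $x$ if
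$\p(T_x^+<\infty,\,Z_{T_x^+}=x)>0$. Levels $x<z$ are dealt with by changing $(X,Z)$ into $(-X,-Z)$.

\begin{theorem}\label{TOU}
Let $X$ be any real L\'evy process and let $x>z$. Then $Z$ creeps through $x$ if and only if the
L\'evy process $(X_t-\gamma xt,\,t\ge0)$ creeps upward. More explicitly:
\begin{itemize}
\item[$1.$] If $X$ has unbounded variation, then $Z$ creeps through $x$ if and only if
$\sigma\ne0$ or $(\ref{vigon})$ holds.
\item[$2.$] If $X$ has bounded variation, then $Z$ creeps through $x$ if and only if
$d_X>\gamma x$.
\end{itemize}
\end{theorem}

Assumption (AC) is not needed here, because the linear drift makes the marginals of $Z$ absolutely
continuous as soon as $\pi$ is infinite. For strictly stable processes of index $\alpha<1$, part
2.~gives back \cite[Proposition 4.1]{cp}. If $X$ is stable with index $\alpha\in[1,2)$ and has
jumps of both signs, then (\ref{vigon}) fails for $X$ and for $-X$, so $Z$ creeps through no level.
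This proves the conjecture of \cite[Section 4]{cp}. (Jumps of both signs are clearly necessary for
it.) Theorem \ref{TOU} is proved in Section \ref{proof3}.

\section{Proof of Theorem \ref{T3}}\label{proof1}

\subsection{Preliminary lemmas}\label{prelim}
The lemmas of this subsection are deterministic. All functions are c\`adl\`ag on an open interval
$I$. We use Lebesgue's differentiation theorem in the following form. Let $\mu$ and $V$ be Radon
measures on $I$, with $V$ diffuse. Then for $V$-a.e.~$t$, the ratios $\mu(s,t]/V(s,t]$ for $s<t$,
and $\mu(t,s]/V(t,s]$ for $s>t$, are well defined. As $s\to t$, they converge to the density at $t$
of the absolutely continuous part of $\mu$ with respect to $V$. This follows from the usual
statement by taking the images of both measures under a primitive of $V$.

\begin{lemma}\label{Ldef}
Set $\theta^q_x=\inf\{t>q:w_t>x\}$, with $\inf\emptyset=\infty$.
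\begin{itemize}
\item[$1.$] The measure $\mu_w^q$ is carried by $E^q(w)$, and for all Borel functions $\Phi\ge0$,
\begin{equation}\label{cv}
\int\Phi(t,w_t)\,\mu^q_w(dt)=\int_\R\Phi(\theta^q_x,x)\,
\ind_{\{q<\theta^q_x<\infty,\ w_{\theta^q_x}=x\}}\,dx\,.
\end{equation}
\item[$2.$] There is a unique measure $C_w$ carried by $R(w)$ which satisfies $(\ref{defC})$.
\end{itemize}
\end{lemma}
\begin{proof}
For $q<s<t$, the set $\{x:s<\theta^q_x\le t\}$ is an interval with endpoints $\overline w^q_s$ and
$\overline w^q_t$. So $d\overline w^q$ is the image under $\theta^q$ of Lebesgue measure on
$\{x:q<\theta^q_x<\infty\}$. Let $J$ be the countable set of jump times of $\overline w^q$. Then
$\mu^q_w$ is obtained by keeping only those $x$ for which $\theta^q_x\notin J$. At $t=\theta^q_x$
we have $\overline w^q_{t-}\le x\le w_t\le\overline w^q_t$, so $w_t=\overline w^q_t=x$ if
$t\notin J$. Only countably many $x$ satisfy both $\theta^q_x\in J$ and $w_{\theta^q_x}=x$. This
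proves part 1.

Let $q<r$ and $c=\overline w^q_r$. If $x<c$ then $\theta^q_x\le r$, and if $x>c$ then
$\theta^q_x=\theta^r_x$. Moreover $E^q(w)\cap(r,\infty)=E^r(w)\cap\{w\ge c\}$. Hence (\ref{cv})
gives
\[\ind_{(r,\infty)}\,\mu^q_w=\ind_{\{w\ge c\}}\,\mu^r_w=\ind_{E^q(w)}\,\mu^r_w\,.\]
Thus $\mu^q_w$ and $\mu^r_w$ agree on $E^q(w)\cap E^r(w)$. The measures $\mu^r_w$, for rational $r$,
can therefore be glued into a unique measure $C_w$ on $R(w)$. We get (\ref{defC}) for any $q$ by
letting $r$ decrease to $q$ along the rationals in the last display.
\end{proof}

\noindent By (\ref{cv}), these measures depend measurably on $w$. The restriction of $C_w$ to an
open subinterval depends only on the increments of $w$ there, and $w\mapsto C_w$ commutes with time
shifts. The next two lemmas describe the Lebesgue decomposition of a creeping measure with respect
to a diffuse Radon measure $V$ on $I$.

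\begin{lemma}\label{Lsing}
Let $c>0$ and assume that for all $s<t$ in $I$,
\[y_t-y_s\le c\,(w_t-w_s)^++V(s,t]\,.\]
Then the singular part of $C_y$ with respect to $V$ is bounded by $c\,C_w$.
\end{lemma}
\begin{proof}
Fix $q\in I$ and $\varepsilon\in(0,1)$, and let $\mu$ be the singular part of $\mu^q_y$. It is
enough to show that $(1-\varepsilon)\mu\le c\,C_w$. For rational $r>q$ in $I$, let $B_r$ be the
Borel set of times $t>r$ in $E^q(y)$ such that $V(u,t]<\varepsilon\mu(u,t]$ for all $u\in[r,t)$.
Differentiating $V$ with respect to $\mu$, we see that $\mu$ is carried by $\bigcup_rB_r$.

Let $t\in B_r$ and $u\in[r,t)$. Then $y_t-y_u\ge\overline y^q_t-\overline y^q_u\ge\mu(u,t]$, so
$c(w_t-w_u)^+>(1-\varepsilon)\mu(u,t]$. In particular $w_t>w_u$, and hence $w_t=\overline w^r_t$.
Taking the infimum over $u\in(r,s]$, we obtain
\[(1-\varepsilon)\mu(s,t]\le c\,(\overline w^r_t-\overline w^r_s)\,,\qquad r<s<t\,,\ \ t\in B_r\,.\]
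If an interval $(s,s']\subset I\cap(r,\infty)$ meets $B_r$, let $t$ tend to $\sup(B_r\cap(s,s'])$
within this set. Since $\mu$ is diffuse, we get
$(1-\varepsilon)\mu(B_r\cap(s,s'])\le c(\overline w^r_{s'}-\overline w^r_s)$. Therefore
$(1-\varepsilon)\ind_{B_r}\mu\le c\,d\overline w^r$. The left side is diffuse, so it is bounded by
$c\,\mu^r_w\le c\,C_w$. As the sets $B_r$ carry $\mu$, the lemma follows.
\end{proof}

\begin{lemma}\label{Lac}
Let $\rho$ be the density of the absolutely continuous part of $C_y$ with respect to $V$. Then for
$V$-a.e.~$t\in R(y)$,
\[\liminf_{s\uparrow t}\frac{y_t-y_s}{V(s,t]}=\rho(t)=
\limsup_{s\downarrow t}\frac{y_s-y_t}{V(t,s]}\,.\]
\end{lemma}
\begin{proof}
Fix a rational $q$. At $V$-a.e.~$t\in E^q(y)$, the function $\overline y^q$ has derivative $\rho(t)$
with respect to $V$, from both sides. All but countably many points of $E^q(y)$ are limits of points
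of $E^q(y)$ from both sides. Since $y\le\overline y^q$, with equality on $E^q(y)$, both identities
follow.
\end{proof}

\begin{lemma}\label{Lbv}
If $y$ has locally bounded variation and $dy^c$ is the diffuse part of $dy$, then $C_y=(dy^c)^+$.
\end{lemma}
\begin{proof}
Let $V=\lambda+|dy^c|$ and $dy^c=\beta V$. Since $d\overline y^q\le|dy|$, we have $C_y\le V$. At
$V$-a.e.~$t$, the function $y$ has derivative $\beta(t)$ with respect to $V$. So
$\{\beta>0\}\subset R(y)\subset\{\beta\ge0\}$ up to $V$-null sets, and Lemma \ref{Lac} gives
$C_y=\beta^+V$.
\end{proof}

\subsection{Carleson sets and the small time behaviour of $X$}
In the remainder of this section $X$ has unbounded variation. By Rogozin's theorem
\cite[Theorem 47.1]{sa},
\begin{equation}\label{rog}
\liminf_{h\downarrow0}X_h/h=-\infty\quad\mbox{and}\quad\limsup_{h\downarrow0}X_h/h=+\infty\,,
\quad\mbox{a.s.}
\end{equation}
We extend $X$ to a c\`adl\`ag process indexed by $\R$ with stationary and independent increments,
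and we set
\[\widetilde X^t_s=X_{t-}-X_{(t-s)-}\,,\qquad s\ge0\,.\]
For each fixed $t$, the process $\widetilde X^t$ has the law of $(X_s,\,s\ge0)$. In the next two
lemmas, $V$ is a deterministic diffuse Radon measure on $(0,\infty)$ with $V\ge\lambda$.

\begin{lemma}\label{Lsuf}
Let $K$ be a Carleson set. Then for $V$-a.e.~$t\in K$, almost surely, $X_t-X_s=o(V(s,t])$ as
$s\uparrow t$.
\end{lemma}
\begin{proof}
Let $(a_i,b_i)$ be the gaps of $K$ and $O_i=\sup_{a_i\le s\le b_i}|X_{b_i}-X_s|$. The maximal
inequality of Montgomery-Smith \cite{ms} for sums of i.i.d.~variables provides a universal constant
$c\ge1$ such that $\p(\sup_{s\le\ell}|X_s|>u)\le c\,\p(|X_\ell|>u/c)$. Hence
$\e(O_i\wedge1)\le c^2m(b_i-a_i)$, and the atomic measure $\chi=\sum_iO_i\delta_{b_i}$ is
a.s.~finite.

Fix $t\in K$ and $s\in[\min K,t)$. The intervals $(a_i\vee s,b_i)$ with $s<b_i\le t$ are disjoint,
contained in $(s,t)$, and have total length $t-s$. The sum of the increments of $X$ over the first
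$n$ of them differs from $X_t-X_s$ by a variable with the law of $X_{h_n}$, where $h_n\to0$. So
$|X_t-X_s|\le\chi(s,t]$ a.s. By right continuity, this holds a.s.~for all $s\in[\min K,t)$ at once.
Since $\chi$ is singular with respect to $V$, almost surely $\chi(s,t]=o(V(s,t])$ for $V$-a.e.~$t$.
We conclude with Fubini's theorem.
\end{proof}

The converse is more delicate. We will only have a lower bound on $X$ in terms of the mass of $V$ to
the left of $t$, and an upper bound in terms of its mass to the right. These two masses need not be
comparable, so we combine bounds coming from different times $t$.

\begin{lemma}\label{Lnec}
Let $B$ be a Borel set with $V(B)>0$ such that for every $t\in B$,
\begin{equation}\label{star}
\liminf_{h\downarrow0}\frac{X_h}{V(t-h,t]}=\limsup_{h\downarrow0}\frac{X_h}{V(t,t+h]}=0\,,
\quad\mbox{a.s.}
\end{equation}
Then $B$ contains a Carleson set $K$ with $V(K)>0$.
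\end{lemma}
\begin{proof}
Since $V(t,t+h]=O(h)$ for $\lambda$-a.e.~$t$, (\ref{rog}) implies $\lambda(B)=0$. Let $v$ be a
primitive of $V$. It is an increasing homeomorphism of $(0,\infty)$ onto an open interval. Set
$g=v^{-1}$, and note that $\lambda(v(A))=V(A)$ for all Borel sets $A$. By (\ref{star}), there are
$\delta\in(0,1/3)$ and a compact set $F_0\subset v(B)$ with $\lambda(F_0)>0$ such that, for each
$y\in F_0$, the function $g$ is defined on $[y-\delta,y+\delta]$ and each of the events
\begin{align*}
G_y^+&=\{X_{g(y+r)-g(y)}\le r\ \mbox{ for all }r\in[0,\delta]\}\,,\\
G_y^-&=\{X_{g(y)-g(y-r)}\ge-r\ \mbox{ for all }r\in[0,\delta]\}
\end{align*}
has probability at least $3/4$. Below, $c_1,c_2$ are constants which depend only on the law of $X$.
\smallskip

\noindent\emph{Step 1: a bound for $m$.} Let $y<y'$ be points of $F_0$ with $r:=y'-y\le\delta$, and
set $\ell=g(y')-g(y)$. We claim that
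\begin{equation}\label{step1}
m(\ell)\le c_1(r+\ell)+2\ell\int_{3r}^1\bar\pi(x)\,dx\,.
\end{equation}
On $G^+_y\cap G^-_{y'}$, which has probability at least $1/2$, we have $\sup_{h\le\ell}|X_h|\le r$.
On this event no jump before time $\ell$ exceeds $3r$ in size, so $\ell\,\bar\pi(3r)\le\log2$. Set
$U=\sigma^2+\int_{|x|\le3r}x^2\pi(dx)$. For $|u|\le1/(3r)$ we have
$|\e e^{iuX_\ell}|\le e^{-\ell Uu^2/3}$. Esseen's concentration inequality \cite{es} then gives
\[\frac12\le\p(|X_\ell|\le3r)\le c_2\,r\int_{|u|\le1/(3r)}|\e e^{iuX_\ell}|\,du
\le c_2\,r\int_\R e^{-\ell Uu^2/3}\,du\,,\]
so that $\sqrt{\ell U}$ is bounded by a constant times $r$. Now use the L\'evy-It\^o decomposition
with truncation at $3r$. If $b$ is the linear coefficient of $X$ for the truncation at 1, then
\[m(\ell)\le\sqrt{\ell U}+|b|\ell+2\ell\int_{|x|>3r}(|x|\wedge1)\,\pi(dx)\,.\]
The last integral equals $3r\bar\pi(3r)+\int_{3r}^1\bar\pi(x)\,dx$, and (\ref{step1}) follows.
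\smallskip

\noindent\emph{Step 2: the large jumps.} By Lebesgue's density theorem and Egorov's theorem, there
are $\delta_1\in(0,\delta/2)$ and a compact set $F_1\subset F_0$ with $\lambda(F_1)>0$ such that
$F_0$ meets both $[y+r,y+2r]$ and $[y-2r,y-r]$ whenever $y\in F_1$ and $0<r\le\delta_1$. We claim
that for all $y\in F_1$,
\begin{equation}\label{step2}
\int_y^{y+\delta_1}\bar\pi^+(3(z-y))\,dg(z)\le2\,,\qquad
\int_{y-\delta_1}^y\bar\pi^-(3(y-z))\,dg(z)\le2\,.
\end{equation}
Set $\phi(h)=v(g(y)+h)-y$, $h_1=g(y+\delta_1)-g(y)$ and $T=\inf\{h>0:X_h>\phi(h)\}$. For
$0<h\le h_1$, choose $y'\in F_0\cap[y+\phi(h),y+2\phi(h)]$. Then $h\le g(y')-g(y)$. So on
$G_y^+\cap G_{y'}^-$ we have $h\le T$ and $X_{h-}\ge-(y'-y)$. Hence
\[\p(h\le T,\ X_{h-}\ge-2\phi(h))\ge1/2\,.\]
A time $h\le T$ with $X_{h-}\ge-2\phi(h)$ and $\Delta X_h>3\phi(h)$ must be equal to $T$, so there
is at most one. The compensation formula yields $1\ge\frac12\int_0^{h_1}\bar\pi^+(3\phi(h))\,dh$.
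This is the first inequality of (\ref{step2}), after the change of variables $h=g(z)-g(y)$. The
second one is obtained in the same way for $-X$, with $\phi(h)=y-v(g(y)-h)$, a point
$y'\in F_0\cap[y-2\phi(h),y-\phi(h)]$ and the event $G^-_y\cap G^+_{y'}$.
\smallskip

\noindent\emph{Step 3: summation over the gaps.} Using the density theorem again, choose
$\delta_2\in(0,\delta_1/2)$ and a compact set $F_2\subset F_1$, with $\lambda(F_2)>0$ and diameter at
most $\delta_2$, such that for $y\in F_2$ and $0<r\le\delta_2$,
\[\lambda(F_1\cap[y-r,y])\ge r/2\quad\mbox{and}\quad\lambda(F_1\cap[y,y+r])\ge r/2\,.\]
Integrating over level sets, we deduce that for $a\in F_2$ and any non increasing $\psi\ge0$,
\[\int_{F_1\cap[a-\delta_2,a]}\psi(a-y)\,dy\ge\frac12\int_0^{\delta_2}\psi(u)\,du\,.\]
Let $(a_i,b_i)$ be the gaps of $F_2$, and set $r_i=b_i-a_i$ and $\ell_i=g(b_i)-g(a_i)$. If
$y\in[a_i-\delta_2,a_i]$, then $(a_i,b_i)\subset[y,y+\delta_1]$. So integrating the first inequality
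of (\ref{step2}) over $F_1$ gives
\[2\lambda(F_1)\ge\sum_i\ell_i\int_{F_1\cap[a_i-\delta_2,a_i]}\bar\pi^+(3(b_i-y))\,dy
\ge\frac16\sum_i\ell_i\int_{3r_i}^{3r_i+3\delta_2}\bar\pi^+(x)\,dx\,.\]
The same bound holds for $\bar\pi^-$, by integrating the second inequality and using the sets
$F_1\cap[b_i,b_i+\delta_2]$. Since $\bar\pi(3\delta_2)<\infty$ and $\sum_i\ell_i<\infty$, it follows
that
\[\sum_i\ell_i\int_{3r_i}^1\bar\pi(x)\,dx<\infty\,.\]
By (\ref{step1}), $\sum_im(\ell_i)<\infty$. The $\ell_i$ are the gap lengths of the compact set
$K=g(F_2)\subset B$, which satisfies $\lambda(K)=0$ and $V(K)=\lambda(F_2)>0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{T3}}\label{end}
Let $f$ be a curve. Set $Y=X-f$ and $V=\lambda+|df|$, and write $-df=\beta V$, so that
$df^-=\beta^+V$.

We first identify the singular part of $C_Y$ with respect to $V$. By (\ref{rog}) applied to
$\widetilde X^t$, we have $\p(t\in R(X))=0$ for each $t$. By Fubini's theorem $V(R(X))=0$ a.s., so
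$C_X$ is a.s.~singular. Apply Lemma \ref{Lsing} with $c=1$ to $(y,w)=(Y,X)$ and to $(y,w)=(X,Y)$.
We find that the singular part of $C_Y$ is at most $C_X$, and that $C_X\le C_Y$. So this singular
part equals $C_X$.

Let $\rho$ be the density of the absolutely continuous part of $C_Y$. It vanishes outside $R(Y)$.
By Lemma \ref{Lac} and the differentiation theorem, for $V$-a.e.~$t\in R(Y)$,
\begin{equation}\label{key}
\liminf_{s\uparrow t}\frac{X_t-X_s}{V(s,t]}=\rho(t)-\beta(t)=
\limsup_{s\downarrow t}\frac{X_s-X_t}{V(t,s]}\,.
\end{equation}
For each fixed $t$, by (\ref{rog}), the left side is a.s.~non positive and the right side is
a.s.~non negative. By Fubini's theorem, almost surely, all three members of (\ref{key}) vanish for
$V$-a.e.~$t\in R(Y)$. Thus $\beta=\rho\ge0$ $V$-a.e.~on $R(Y)$, and
$C_Y=C_X+\ind_{R(Y)}\,df^-$.

By Blumenthal's zero-one law for $\widetilde X^t$, the probability $\p(t\in R(Y))$ is 0 or 1. Let
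$S$ be the Borel set of times at which it equals 1. Almost surely, $R(Y)$ and $S$ differ by a
$V$-null set. Hence
\[C_Y=C_X+\ind_S\,df^-\,,\quad\mbox{a.s.}\]
Moreover, the vanishing of (\ref{key}) and Fubini's theorem show that (\ref{star}) holds for all $t$
in a Borel set $S'\subset S$ with $V(S\setminus S')=0$.

It remains to check that $\ind_S\,df^-=\nu_f$. Suppose $df^-(S\setminus\Sigma)>0$. Lemma \ref{Lnec},
applied to $B=(S'\setminus\Sigma)\cap\{\beta>0\}$, gives a Carleson set disjoint from $\Sigma$ and
charged by $df^-$. This contradicts the definition of $\Sigma$. Conversely, let $K$ be a Carleson
set. By Lemma \ref{Lsuf}, for $df^-$-a.e.~$t\in K$, the ratio $(Y_t-Y_s)/V(s,t]$ tends a.s.~to
$\beta(t)>0$ as $s\uparrow t$, so that $t\in S$. Hence $df^-(\Sigma\setminus S)=0$, and part 1.~is
proved.

For part 2., note that by (\ref{rog}) and Fubini's theorem, almost surely,
\begin{equation}\label{dini}
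\liminf_{s\uparrow t}\frac{X_t-X_s}{t-s}=-\infty\qquad\mbox{for $\lambda$-a.e. }t\,.
\end{equation}
On this event, let $F$ be locally absolutely continuous. Since $F$ is differentiable a.e., both
$R(X)$ and $R(X-F)$ are Lebesgue null. So $C_X$ and $C_{X-F}$ are singular with respect to
$\lambda+|dF|$, and Lemma \ref{Lsing} shows that each is bounded by the other.\qed

\section{Proof of Theorems \ref{T1} and \ref{T2}, Corollary \ref{C1} and Proposition \ref{PBV}}
\label{proof2}

\subsection{The creeping measure of $X$}
\begin{lemma}\label{Lpalm}
Assume that $X$ has unbounded variation. Then for all measurable $\Phi\ge0$,
\[\e\int_\R\Phi(t,\widetilde X^t)\,C_X(dt)=d_H\int_\R\n(\Phi(t,\cdot))\,dt\,.\]
\end{lemma}
\begin{proof}
Define a measure on paths by $\mathbf N(\Psi)=\e\int_0^1\Psi(\widetilde X^t)\,C_X(dt)$. Insert the
factor $1=\int\ind_{(0,1)}(t-s)\,ds$ and use the stationarity of the increments of $X$. We obtain
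Campbell's formula,
\begin{equation}\label{camp}
\e\int\Phi(t,\widetilde X^t)\,C_X(dt)=\int ds\,\e\int_0^1\Phi(t+s,\widetilde X^t)\,C_X(dt)
=\int\mathbf N(\Phi(s,\cdot))\,ds\,.
\end{equation}
We must show that $\mathbf N=d_H\n$. Since $C_X$ is diffuse and carried by $R(X)$, the measure
$\mathbf N$ is carried by $\{\zeta>0\}$. A continuity time $t>0$ of $X$ belongs to $E^0(X)$ if and
only if $\zeta(\widetilde X^t)\ge t$. So (\ref{defC}) and (\ref{camp}) give
\begin{equation}\label{N1}
\e\int_0^\infty\Phi(t,\widetilde X^t)\,\mu^0_X(dt)=\mathbf N\Big(\int_0^\zeta\Phi(t,w)\,dt\Big)\,.
\end{equation}

We compute the left side by excursion theory, see \cite[Chapters IV and VI]{be}. By (\ref{rog}), 0
is regular for both half-lines, so $L$ is continuous. The subordinator $H$ is the supremum of $X$
time changed by the inverse of $L$, and its jumps are those of this supremum. Hence
$\mu^0_X=d_H\,dL$. Next, for all functionals $\Psi\ge0$ of finite paths, we have the classical
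duality relation
\begin{equation}\label{dual}
\e\int_0^\infty e^{-t}\,\Psi(\widetilde X^t_s,\,s<t)\,dL_t=
n^*\Big(\int_0^\zeta e^{-t}\,\Psi(w_s,\,s<t)\,dt\Big)\,.
\end{equation}
Let us recall its proof. Let $\mathbf e$ be an independent exponential time with mean 1. Almost
surely, $X$ attains its supremum over $[0,\mathbf e]$ at a unique time $\eta\in(0,\mathbf e)$, and it
is continuous at $\eta$. By the compensation formula for the excursions below the supremum,
$\e\Psi(\widetilde X^\eta_s,\,s<\eta)$ is a constant multiple of the left side of (\ref{dual}).
Taking $\Psi=1$ shows that the constant is 1. On the other hand, $(\widetilde X^\eta_s,\,s<\eta)$ is
the post-infimum path of $(\widetilde X^{\mathbf e}_s,\,s<\mathbf e)$, which has the law of
$(X_s,\,s<\mathbf e)$. By the compensation formula for the excursions above the infimum and the
normalisation of $L^*$, the same expectation equals the right side.

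The increments of $\widetilde X^t$ after time $t$ form the process $\widetilde X^0$, which is a copy
of $X$ independent of $(X_s,\,s\ge0)$. So by (\ref{dual}) and the definition of $\n$, the left side
of (\ref{N1}) equals $d_H\n(\int_0^\zeta\Phi(t,w)\,dt)$. Choosing
$\Phi(t,w)=e^{-t}\Psi(w)/(1-e^{-\zeta(w)})$ on $\{\zeta>0\}$, we get $\mathbf N(\Psi)=d_H\n(\Psi)$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}\label{pT2}
Set $Y=X-f$ and let $q\ge0$. A continuity time $t>q$ of $X$ belongs to $E^q(Y)$ if and only if
$\widetilde X^t\in\Lambda_{q,t}$. Almost surely, $X_t-X_q=\widetilde X^t_{t-q}$ at all such times.
By (\ref{defC}), Theorem \ref{T3} and Lemma \ref{Lpalm}, for all Borel $\Phi\ge0$,
\begin{equation}\label{master}
\begin{split}
\e\int\Phi(t,X_t-X_q)\,\mu^q_Y(dt)={}&d_H\int_q^\infty\n(\Phi(t,w_{t-q});\,\Lambda_{q,t})\,dt\\
&+\int_q^\infty\e(\Phi(t,X_{t-q});\,X\in\Lambda_{q,t})\,\nu_f(dt)\,.
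\end{split}
\end{equation}
We saw in Subsection \ref{end} that $\nu_f=\ind_S\,df^-$, and $\p(X\in\Lambda_{q,t})=0$ for
$t\notin S$. So $\nu_f$ and $df^-$ are interchangeable in (\ref{master}).

By (\ref{cv}), the left side of (\ref{F1}) is the restriction to $(0,\infty)^2$ of the mean image of
$\mu^0_Y$ under $t\mapsto(t,X_t-f(t))$. So (\ref{F1}) is the case $q=0$ of (\ref{master}).

Now assume (AC), and let $q>0$ and $B\subset(q,\infty)$. Given that $X\le f$ on $(0,q]$ and $X_q=y$,
the time $T_f$ is the first passage time of $(Y_t-Y_q,\,t>q)$ above $f(q)-y$. This process is
independent of the past. Integrating against $k_q(y)\,dy$ and using (\ref{cv}), we get
\[\kappa_f(B)=\e\int_Bk_q\big(f(q)-(Y_t-Y_q)\big)\,\mu^q_Y(dt)
=\e\int_Bk_q\big(f(t)-(X_t-X_q)\big)\,\mu^q_Y(dt)\,.\]
Then (\ref{F2}) follows from (\ref{master}).\qed

\subsection{From almost every level to a given level}
Let $Y$ be a c\`adl\`ag process on $(0,\infty)$, bounded above near 0 and a.s.~continuous at each
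fixed time. Assume that for each $q>0$, the process $(Y_t-Y_q,\,t\ge q)$ is independent of
$(Y_s,\,s\le q)$. Set $\theta_x=\inf\{t>0:Y_t>x\}$ and, for Borel sets $B\subset(0,\infty)$,
\[\kappa^x(B)=\p(\theta_x\in B,\,Y_{\theta_x}=x)\,.\]
We consider two conditions.
\begin{itemize}
\item[(H1)] For $0<s<t$, the laws of $Y_t$ and $Y_t-Y_s$ are absolutely continuous.
\item[(H2)] $\p(\overline Y^0_q\le0,\,Y_q\in J)>0$ for all $q>0$ and all non empty open intervals
$J\subset(-\infty,0)$.
\end{itemize}

\begin{lemma}\label{Ltrans}
\begin{itemize}
\item[$1.$] If $\e\,C_Y(B)=0$, then $\kappa^x(B)=0$ for a.e.~$x$. Under {\rm (H1)}, this holds for
all $x$.
\item[$2.$] If $\e\,C_Y(B)>0$ and {\rm (H2)} holds, then $\int_0^\infty\kappa^x(B)\,dx>0$. If
moreover {\rm (H1)} holds, then $\kappa^0(B)>0$.
\end{itemize}
\end{lemma}
\begin{proof}
For $q>0$, let $u_q(c)$ be the probability that the first passage of $(Y_t-Y_q,\,t>q)$ above $c$
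occurs in $B\cap(q,\infty)$ and has no overshoot. It vanishes for $c<0$. By (\ref{cv}) and
independence,
\begin{equation}\label{markov}
\int_\R u_q(c)\,dc=\e\,\mu^q_Y(B)\,,\qquad
\kappa^x(B\cap(q,\infty))=\e\big(u_q(x-Y_q);\,\overline Y^0_q\le x\big)\,.
\end{equation}
If $\e\,C_Y(B)=0$, then $u_q=0$ a.e.~for each $q$, and part 1.~follows by letting $q\downarrow0$.

If $\e\,C_Y(B)>0$, there are a rational $q>0$ and $\varepsilon>0$ such that
$\int_{2\varepsilon}^\infty u_q(c)\,dc>0$. By (\ref{markov}) and (H2),
\[\int_0^\infty\kappa^x(B)\,dx\ge\p(\overline Y^0_q\le0,\,Y_q>-\varepsilon)
\int_{2\varepsilon}^\infty u_q(c)\,dc>0\,.\]
Now assume (H1). Choose $p\in(0,q)$ such that $G=\{\sup_{p\le s\le q}|Y_s-Y_p|<\varepsilon\}$ has
positive probability, and set $\tilde u(c)=\e(u_q(c-(Y_q-Y_p));\,G)$. This function is the
convolution of a bounded function with an integrable one, so it is continuous. Moreover
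$\int_\varepsilon^\infty\tilde u\ge\p(G)\int_{2\varepsilon}^\infty u_q>0$. Hence $\tilde u>0$ on some
open subinterval of $(\varepsilon,\infty)$. By (\ref{markov}) and (H2),
\[\kappa^0(B)\ge\e\big(\tilde u(-Y_p);\,\overline Y^0_p\le0,\,Y_p<-\varepsilon\big)>0\,.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
A L\'evy process of unbounded variation stays in any given neighbourhood of 0 during any given
bounded time interval with positive probability, see \cite{si} or \cite[Proposition 1.1]{ad}. Apply
this to the processes $X_t-ct$, $c\in\R$, and use the independence of increments and piecewise linear
approximation. We obtain
\begin{equation}\label{supp}
\p\Big(\sup_{s\le q}|X_s-\varphi(s)|<\varepsilon\Big)>0
\end{equation}
for all $q,\varepsilon>0$ and all continuous $\varphi$ with $\varphi(0)=0$.

Let $Y=X-f$, so that $\kappa^x=\kappa_{f+x}$. Since $\liminf_{t\to0}f(t)>0$, for any $y<0$ there is
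such a function $\varphi$ with $\sup_{(0,q]}(\varphi-f)<0$ and $\varphi(q)-f(q)=y$. So (H2) holds.
Clearly (AC) implies (H1). By Theorem \ref{T3} and Lemma \ref{Lpalm},
\[\e\,C_Y(B)=d_H\lambda(B)\,\n(1)+\nu_f(B)\,,\]
where the total mass $\n(1)$ is non zero. The theorem follows from Lemma \ref{Ltrans}.\qed

\subsection{Proof of Corollary \ref{C1}}
Since $m(t)\to0$ as $t\to0$, we can choose $h_0=1$ and $0<h_n\le h_{n-1}/3$ such that $m\le4^{-n}$ on
$[0,h_n]$. Let $K\subset[1,2]$ be the Cantor set whose $n$-th generation consists of $2^n$ intervals
of length $h_n$. Each of these intervals produces one gap, of length less than $h_n$, so $K$ is a
Carleson set. Let $\mu$ be a diffuse probability measure on $K$ and $f(t)=2-\mu(0,t]$. Then
$\nu_f=\mu$. By part 2.~of Theorem \ref{T1}, $X$ creeps through $f+x$ for some $x>0$. This proves
part 1.

Part 2.~holds because $\nu_f=0$ when $df^-$ is absolutely continuous. For part 3., let
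$\lambda(B)=0$. Almost surely $X$ has no jump at a time in $B$, so $\p(T_f\in B)=\kappa_f(B)$. By
Theorem \ref{T1}, this is positive if and only if $\nu_f(B)>0$.\qed

\subsection{Proof of Proposition \ref{PBV}}
By Lemma \ref{Lbv}, $C_{X-f}=(d_X\lambda-df)^+$. Part 1.~is then proved exactly as in Subsection
\ref{pT2}. By Lemma \ref{Ltrans}, part 2.~follows once (H2) is checked for $Y=X-f$.

Set $a(t)=d_Xt-f(t)$ and fix $q$ and $J$. Under (AC) the measure $\pi$ is infinite, and it charges
both half-lines. So finite sums of non zero points of its support are dense in $\R$. Choose finitely
many such points, with repetitions, whose sum lies in $J-a(q)$, and such that the negative ones add
up to less than $-1-\sup_{(0,q]}a$. For each small $\varepsilon>0$, the following event has positive
probability. The process $X$ makes the negative jumps of this list during $(0,\varepsilon)$ and the
positive ones during $(q-\varepsilon,q)$, each with an error less than $\varepsilon$, and its other
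jumps before time $q$ have total size less than $\varepsilon$. If $\varepsilon$ is small enough, then
on this event $Y<0$ on $(0,q]$ and $Y_q\in J$.\qed

\section{Proof of Theorem \ref{TOU}}\label{proof3}

By the criteria for fixed levels recalled in the introduction, it suffices to prove assertions
1.~and 2. Set $\xi_t=X_t-\gamma xt$ and
\[Y_t=e^{\gamma t}(Z_t-x)=z-x+\int_0^te^{\gamma u}\,d\xi_u\,.\]
This process has independent increments. In the notation of Lemma \ref{Ltrans}, $Z$ creeps through
$x$ if and only if $\kappa^0((0,\infty))>0$. The variable $Y_t-Y_s$ is infinitely divisible, and its
L\'evy measure $A\mapsto\int_s^t\pi(e^{-\gamma u}A)\,du$ is absolutely continuous. An infinitely
divisible law with an infinite, absolutely continuous L\'evy measure is absolutely continuous
\cite[Theorem 27.7]{sa}. So (H1) holds whenever $\pi$ is infinite or $\sigma\neq0$.

Assume first that $X$ has unbounded variation. Then (H1) holds. Integration by parts gives
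\begin{equation}\label{ipp}
Y_t-Y_s=e^{\gamma t}(\xi_t-\xi_s)-\gamma\int_s^te^{\gamma u}(\xi_u-\xi_s)\,du\,.
\end{equation}
Thus on $[0,q]$ the path of $Y$ depends continuously on that of $X$ for the uniform norm. Every
affine path issued from $z-x<0$ is the image of a continuous path issued from 0. So (\ref{supp})
implies (H2). By (\ref{ipp}) again, for each $n$ there is a finite random variable $M$ such that
\[|Y_t-Y_s-e^{\gamma t}(X_t-X_s)|\le M(t-s)\,,\qquad0<s<t<n\,.\]
Together with (\ref{dini}), this shows that $R(X)$ and $R(Y)$ are a.s.~Lebesgue null. It also allows
us to apply Lemma \ref{Lsing} in both directions on $(0,n)$, with $V=M\lambda$. We get
\[C_X\le C_Y\le e^{\gamma n}C_X\qquad\mbox{on }(0,n)\,.\]
By Lemma \ref{Lpalm}, $\e\,C_Y((0,\infty))>0$ if and only if $d_H>0$. Assertion 1.~now follows from
Lemma \ref{Ltrans} and Vigon's test.

Assume now that $X$ has bounded variation. Then
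\[Y_t=z-x+a(t)+\sum_{s\le t}\Delta Y_s\,,\qquad\mbox{where}\quad
a(t)=(d_X-\gamma x)(e^{\gamma t}-1)/\gamma\,.\]
Suppose that $\pi$ is finite. If $d_X>\gamma x$, then $Y$ creeps through 0 on the event that no jump
occurs until after $a$ has reached $x-z$. If $d_X\le\gamma x$, then $Y$ is non increasing on a right
neighbourhood of every time, so it cannot creep.

Suppose finally that $\pi$ is infinite, so that (H1) holds. If $d_X\le\gamma x$, then $C_Y=0$ by
Lemma \ref{Lbv}, and $Z$ does not creep through $x$ by Lemma \ref{Ltrans}. Let $d_X>\gamma x$. Choose
$q>0$ such that $\p(\overline Y^0_q<0)>0$, and let $u_q$ be as in (\ref{markov}) with $B=(0,\infty)$.
Set $N=\{c>0:u_q(c)=0\}$. By Fubini's theorem, almost surely, almost every level of $N$ which is
exceeded by $(Y_s-Y_q,\,s>q)$ is crossed with an overshoot. Fix $t>q$ and $\varepsilon>0$. The event
$\{\sum_{q<s\le t}|\Delta Y_s|<\varepsilon\}$ has positive probability. On this event, all levels
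below $a(t)-a(q)-\varepsilon$ are exceeded by time $t$, and those crossed with an overshoot form a
set of measure at most $\varepsilon$. Therefore
\[\lambda\big(N\cap(0,a(t)-a(q)-\varepsilon)\big)\le\varepsilon\,.\]
Letting $\varepsilon\to0$ and $t\to\infty$, we get $\lambda(N)=0$. Since the law of $Y_q$ is
absolutely continuous, (\ref{markov}) gives $\kappa^0((0,\infty))>0$. This proves assertion 2.\qed

\end{document}
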